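# Stable surfaces with prescribed T-singularities and prescribed obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the map from the $\mathbb Q$-Gorenstein deformations of a stable surface to those of its T-singularities can be arbitrary. Every algebraic germ over the local deformation spaces occurs, up to a smooth factor, for a simply connected stable surface with exactly the prescribed singular points. Moreover it occurs for all but finitely many invariants with $(4+\varepsilon)\chi\le K^2\le(8-\varepsilon)\chi$. In particular, every non-canonical T-singularity gives rise both to boundary divisors and to non-smoothable components of the moduli space of stable surfaces.

## 1. Introduction

The moduli space $\overline{\mathfrak M}_{K^2,\chi}$ of stable surfaces compactifies Gieseker's moduli space of canonical models. The most studied part of its boundary consists of surfaces with T-singularities, the quotient singularities admitting a $\mathbb Q$-Gorenstein smoothing [KSB]. For such a surface $X$, the position of the boundary near $[X]$ is governed by the local-to-global map
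$$\operatorname{Def}^{QG}(X)\longrightarrow\prod_{p\in\operatorname{Sing}X}\operatorname{Def}^{QG}(X,p).$$

This map is smooth if $H^2(T_X)=0$, as in [LP, HP]. A singularity $\frac1{dn^2}(1,dna-1)$ with $n>1$ then occurs in codimension $d$, so Wahl singularities ($d=1$) give divisors [Hac].

Franciosi, Pardini, Rana and Rollenske [FPRR] found that this count already fails for I-surfaces with one singular point. The singularity $\frac1{18}(1,5)$, which has $d=2$, occurs along a divisor. The Wahl singularity $\frac1{25}(1,14)$ occurs along a whole component, which meets the main component in a divisor [CFPRR]. Other families close to the Noether line have since been analysed in [CP, AEHK].

Here we determine which local-to-global maps occur in general. Our main result is:

**Theorem 1.1.** *Let $p_1,\dots,p_r$ be T-singularities, and let $S$ be the product of the bases of their standard $\mathbb Q$-Gorenstein families (§2.2). Let $\varphi\colon Z\to S$ be any morphism of schemes of finite type over $\overline{\mathbb Q}$, let $o\in Z(\mathbb C)$ be a point over $0$, and let $\varepsilon>0$.*

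*For all but finitely many pairs of positive integers $(K^2,\chi)$ with*
$$(4+\varepsilon)\chi\le K^2\le(8-\varepsilon)\chi$$
*there is a stable surface $X$ with these invariants such that:*

1. *the singular points of $X$ are exactly $p_1,\dots,p_r$, and the smooth locus of $X$ is simply connected;*
2. *there is a formally smooth morphism $\operatorname{Def}^{QG}(X)\to\widehat Z_o$, and at each $p_i$ the universal deformation of $X$ is the pull-back of the standard family through $\varphi$;*
3. *the completed local ring of the coarse space $\overline{\mathfrak M}_{K^2,\chi}$ at $[X]$ is a power series ring over $\widehat{\mathcal O}_{Z_{\mathbb C},o}$.*

The condition on the field of definition cannot be dropped, because the moduli space is defined over $\mathbb Q$ (cf. [Vak, §1]). For a single singular point we obtain the following.

**Corollary 1.2.** *Fix a T-singularity $p$ with $d=\dim\operatorname{Def}^{QG}(p)$, and one of the situations below. For all but finitely many invariants in the above range, it occurs formally at a point $[X]\in\overline{\mathfrak M}_{K^2,\chi}$ with $\operatorname{Sing}X=\{p\}$.*

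1. *The moduli space is smooth, and the surfaces with singularity $p$ have any given codimension $0\le c\le d$. Here $X$ is smoothable if and only if $c>0$.*
2. *($p$ a Wahl singularity.) The equisingular locus is smooth, and its smoothable members form, up to a smooth factor, any given subvariety of an affine space defined over $\overline{\mathbb Q}$.*
3. *($p$ a Wahl singularity.) The local smoothing extends to $X$ up to any given order, and no further.*
4. *($p$ a Wahl singularity.) Any given number of branches of the closure of the Gieseker space pass through the same equisingular divisor.*

The closest earlier result is Vakil's "Murphy's law" [Vak], which gives the case $r=0$ of (2) and (3), without control of the invariants. Particular local-to-global obstructions were found for rational double points in [BW, Cat, BP], and for other T-singularities in [Man, RU, FPRR].

We follow Vakil's plan. One encodes equations in a curve on a rational surface, in the manner of Mnëv [Mn, Laf], and passes to a cover whose deformations remain covers [FP, Man]. Two new steps are needed.

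- The curve has to control the deformations of a *singular* surface. This is Proposition 3.2.
- A cover that is unramified over a singular point multiplies that point. We avoid this by using an involution that acts on the whole versal family of a T-singularity.

The invariants are adjusted by singular points of the branch curve, as in Persson [Per].

The theorem says nothing about the range $K^2\le4\chi$, which contains the I-surfaces. Some lower bound on the slope is necessary, since on the Noether line the Gieseker space has at most two irreducible components [Hor1].

**Notation and conventions:** We work over $\mathbb C$. Deformations are taken over local Artin $\mathbb C$-algebras $A$, and $\widehat Z_o$ is the formal completion of $Z_{\mathbb C}$ at $o$. For a sheaf $\mathcal F$ and a Weil divisor $D$ on a normal surface, $\mathcal F[D]$ is the reflexive hull of $\mathcal F\otimes\mathcal O(D)$. Pull-backs under blow-ups are omitted from the notation.

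## 2. Preliminaries

### 2.1. Deformations of surfaces and pairs

Let $X$ be a normal stable surface. The functor $\operatorname{Def}^{QG}(X)$ is pro-representable, and near $[X]$ the coarse moduli space is its quotient by the finite group $\operatorname{Aut}(X)$. Its tangent space fits into an exact sequence [Hac, §3]
$$0\to H^1(T_X)\to T^1_{QG}(X)\to\bigoplus_pT^1_{QG}(X,p).\tag{2.1}$$

If $C$ is a reduced curve on a surface $Y$, a *deformation of $(Y,C)$* is a flat deformation of $Y$ together with a flat closed subscheme deforming $C$. We use the following standard facts.

- Deformations of the blow-up of a smooth point correspond to deformations of the surface together with a section (cf. [Hor2], [Vak, §3]). Deformations of the strict transform of a curve correspond to deformations of the curve that keep its multiplicity along the section.
- If $H^1(\mathcal O_Y)=H^2(\mathcal O_Y)=0$, every line bundle extends uniquely to every deformation of $Y$. If its first cohomology vanishes, its sections lift along every surjection $A'\to A$.

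### 2.2. T-singularities and their involutions

By [KSB, §3], the miniversal $\mathbb Q$-Gorenstein deformation of a T-singularity is one of the following *standard families*. We equip each of them with a fibrewise involution $\iota$.

| singularity | standard family | $\iota$ |
|---|---|---|
| $\frac1{dn^2}(1,dna-1)$ | $\{xy=P(z^n)\}\subset\frac1n(1,-1,a)$ | $(-x,-y,z)$ |
| $D_l$, $E_l$ | $\{z^2=G_t(x,y)\}$ | $(x,y,-z)$ |

Here $P(s)=s^d+t_{d-1}s^{d-1}+\dots+t_0$, with $t_{d-1}=0$ if $n=1$, and $G_t$ is the weighted homogeneous miniversal deformation of a simple curve singularity. We also allow $n=d=1$. This is a smooth point at which $\iota$ has an isolated fixed point, and it will only serve to adjust the parity of $K^2$.

The quotient by $\iota$, together with its branch curve, is called the *quotient family*. In the second case it is $(\mathbb A^2,\{G_t=0\})$. In the first case put $\xi=x^2$ and $\eta=y^2$. Let $(n',u)=(n,z)$ for $n$ odd, and $(n',u)=(n/2,z^2)$ for $n$ even. The quotient is then
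$$\{\xi\eta=P(u^{n'})^2\}\subset\tfrac1{n'}(1,-1,a')\tag{2.2}$$
for some $a'$ prime to $n'$. The branch curve is empty for $n$ odd, and is $\{u=0\}$ for $n$ even. In all cases it is flat over the base.

**Lemma 2.3.** *The involution $\iota$ acts trivially on $T^1_{QG}(p)$. A $\mathbb Q$-Gorenstein deformation of $p$ to which $\iota$ extends is equivariantly a pull-back of the standard family.*

*Proof.* The first claim holds because $\iota$ acts fibrewise on the miniversal family. For the second, the group $\Gamma=\langle\mu_n,\iota\rangle$ acts on the corresponding deformation of the index one cover. This cover is a hypersurface singularity, and its miniversal family is $\Gamma$-equivariantly versal [Rim]. The fixed locus of $\Gamma$ in its base is the base of the standard family. ∎

### 2.3. Double covers

Let $\pi\colon X\to Y$ be a double cover of normal projective surfaces with $X$ stable. Let $\Delta$ be the branch curve, and write $\pi_*\mathcal O_X=\mathcal O_Y\oplus\mathcal O_Y(-L)$. Assume that $Y$ and $\Delta$ are smooth outside a finite set $\Sigma$, and that over each point of $\Sigma$ the cover is formally one of the quotient maps of §2.2.

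A deformation of $(Y,\Delta)$ is *locally standard* if at each point of $\Sigma$ it is a pull-back of the quotient family.

**Proposition 2.4.** *Assume $H^1(Y,\Omega_Y[K_Y+L])=0$. Then the covering involution acts trivially on $\operatorname{Def}^{QG}(X)$, and this functor is isomorphic to the functor of locally standard deformations of $(Y,\Delta)$. Corresponding deformations are induced at $\Sigma$ by the same maps to the bases of the standard families.*

*Proof.* The anti-invariant part of $\pi_*T_X$ is $T_Y[-L]$. Reflexive sheaves on a normal surface are Cohen–Macaulay, so Serre duality gives $H^1(T_Y[-L])=0$. By (2.1) and Lemma 2.3, the involution acts trivially on the tangent space of $\operatorname{Def}^{QG}(X)$, and hence on $\operatorname{Def}^{QG}(X)$. It therefore extends to every deformation. By Lemma 2.3 the quotient is a locally standard deformation of $(Y,\Delta)$.

Conversely, let $(Y_A,\Delta_A)$ be locally standard. Squaring is an automorphism of the sheaf $1+\mathfrak m_A\mathcal O_{Y_A}$. So outside $\Sigma$ the square root $L$ of $\mathcal O(\Delta)$ extends uniquely, up to a unique isomorphism, and so does the double cover.

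Push the algebra of this cover forward across $\Sigma$. By uniqueness, the result agrees on the punctured formal neighbourhoods with the pull-back of the standard family. Both have depth two, so they agree on the whole formal neighbourhoods. We obtain a $\mathbb Q$-Gorenstein deformation of $X$, and the two constructions are inverse to each other. ∎

### 2.4. Two remarks on vanishing

**Remark 2.5.** Let $Y'\to Y$ be the blow-up of distinct smooth points, with ideals $\mathfrak m_i$ and exceptional curves $E_i$. For $a_i\ge1$,
$$H^1\Big(Y,\ \prod\mathfrak m_i^{a_i}\cdot\Omega_Y[D]\Big)=0\quad\Longrightarrow\quad H^1\Big(Y',\ \Omega_{Y'}\big[D-\textstyle\sum a_iE_i\big]\Big)=0.$$
Indeed, the quotient of $\Omega_{Y'}$ by the pull-back of $\Omega_Y$ is $\bigoplus\Omega_{E_i}$, and $H^1(\mathcal O_{\mathbb P^1}(a_i-2))=0$.

**Remark 2.6.** Let $D_1,D_2$ be effective divisors on a normal surface whose intersection $Q$ is a reduced set of smooth points. Let $\mathcal F$ be a coherent sheaf that is locally free near $Q$. Assume either that the $D_i$ are Cartier, or that $\mathcal F$ is reflexive and twists are read as reflexive hulls. For $i\ge0$ there is an exact sequence
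$$0\to\bigoplus_{\alpha=1}^{i}\mathcal F\big(-\alpha D_1-(i+1-\alpha)D_2\big)\to\bigoplus_{\alpha=0}^{i}\mathcal F\big(-\alpha D_1-(i-\alpha)D_2\big)\to\mathcal I_Q^i\mathcal F\to0.$$
Near $Q$ this is the usual resolution of $(x,y)^i$. Elsewhere one of the two equations is a unit, and the sequence splits.

### 2.5. A normal form for equations

We need a variant of the elementary first step in the proof of Mnëv's theorem.

**Lemma 2.7.** *Let $V$ be a scheme of finite type over $\overline{\mathbb Q}$, let $v\in V(\mathbb C)$, and let $h_1,\dots,h_l$ be functions regular at $v$ with $h_i(v)\ne0,1$. There is a subscheme $V'\subset(\mathbb A^1\setminus\{0,1\})^N$, defined by equations of the forms*
$$x_\alpha+x_\beta=1\quad(\alpha\neq\beta),\qquad x_\alpha x_\beta=x_\gamma,$$
*and a smooth morphism of complex germs $(V',v')\to(V,v)$ under which the $h_i$ pull back to coordinates.*

*Proof.* The data are defined over a number field. Regarding $V$ as a $\mathbb Q$-scheme, we may assume that it is affine, has equations with integer coefficients, and has the $h_i$ among its coordinates.

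Replace each coordinate that vanishes at $v$ by the difference of two new coordinates with equal non-zero values. Add a coordinate $x_0$ with the equation $x_0=1$. Write every other equation as an equality between two non-empty sums of monomials, and start both sums with an extra free variable of general value. Introduce coordinates for all partial products and partial sums.

Now no coordinate vanishes at the base point, and apart from $x_0=1$ all equations read $x+x'=x''$ or $xx'=x''$.

Add a free variable $\lambda$ of general value and pass to the coordinates $\bar x=\lambda x$, so that $\bar x_0=\lambda$. With new variables $u,u',w$, the two kinds of equations become
$$\bar x=u\bar x'',\quad \bar x'=u'\bar x'',\quad u+u'=1\qquad\text{and}\qquad\bar x\bar x'=w=\lambda\bar x''.$$
Finally adjoin $h_i$ by the equation $\lambda h_i=\bar h_i$. No coordinate takes the value $0$ or $1$. ∎

## 3. The examples

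We fix the data of Theorem 1.1, possibly with one point of type $n=d=1$ added to the $p_i$.

### 3.1. A family of rational surfaces

**Example 3.1.** We place all the quotient families on one projective family $(\mathcal W,\mathcal B)\to S$, defined over $\overline{\mathbb Q}$. We may replace $S$ by an étale neighbourhood of $0$, and $Z$ by its pull-back. Choose distinct numbers $e_i\in\mathbb Q$.

For a cyclic point $p_i$, compactify (2.2) to
$$\{\xi\eta=P(u^{n'})^2\tau^2\}/\mu_{n'}\subset(\mathbb P^2\times\mathbb A^1_u)/\mu_{n'},$$
and map this to $\mathbb A^1_s$ by $s=e_i+u^{n'}$. The charts $\xi\ne0$ and $\eta\ne0$ are products of the base with a cyclic quotient of $\mathbb A^2$. We resolve their singularities by the product resolution.

Let $j$ satisfy $1+a'j\equiv0\pmod{n'}$. Over the locus $(s-e_i)P(s-e_i)\neq0$, the function $\xi u^j/\tau$ identifies the family with a trivial $\mathbb P^1$-bundle. Near $0\in S$ we can therefore glue these pieces and a trivial bundle to a flat proper family of surfaces fibred over $\mathbb P^1_s$. The branch curves extend by strict transform.

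The central fibre is a rational surface with quotient singularities. It is projective with $H^2(\mathcal O)=0$, so the family is projective after an étale base change.

For $p_i$ of type $D$ or $E$, take a point over $e_i$ in the trivial part, with product coordinates $x,y$. The ideal $J=(\partial_xG_t,\partial_yG_t)$ defines a scheme finite over $S$. Take a general section of a sufficiently ample line bundle that is congruent to $G_t$ modulo $J^3$ at each of these points.

By Tougeron's implicit function theorem [Tou, Ch. III], a function congruent to $G_t$ modulo $J^3$ is obtained from $G_t$ by a formal coordinate change over $S$. By Bertini's theorem, the zero curve on the central fibre is smooth elsewhere, misses the other chosen points, and is transversal to the other branch curves. We add it to the branch curve and blow up its intersections with the others.

Let $(W,B)$ be the central fibre and $\Sigma=\{w_i\}$ the set of chosen points. Then:

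- $W$ and $B$ are smooth outside $\Sigma$, and at $w_i$ the family is formally the quotient family of $p_i$.
- $W\setminus\Sigma$ is simply connected, because it is fibred over $\mathbb P^1$ with general fibre $\mathbb P^1$ and has a section.
- There is a Weil divisor $L_0$ whose class at each $w_i$ is that of the local double cover. At a cyclic point this class is represented by a toric divisor in the fibre over $e_i$, and at the other points it is trivial. The divisor $2L_0-B$ is Cartier.

### 3.2. Imposing the deformation space

**Proposition 3.2.** *There is an iterated blow-up $W_1\to W$ with centres outside $\Sigma$, and a curve $B_1\subset W_1$, with the following properties.*

1. *$B_1$ is the disjoint union of the strict transform of $B$ and of smooth curves missing $\Sigma$.*
2. *There is a formally smooth morphism $\operatorname{Def}(W_1,B_1)\to\widehat Z_o$.*
3. *For each deformation of $(W_1,B_1)$, the induced deformation of $(W,B)$ is canonically the pull-back of $(\mathcal W,\mathcal B)$ through $\varphi$.*

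*Proof.* Let $H_0$ be a high multiple of a relatively ample line bundle on $\mathcal W$, restricted to $W$. By a *pencil* we mean a rational function given by two sections of $H_0$. We will mark finitely many fibres in each of several pencils.

*Step 1: measuring the deformation of $(W,B)$.* A general pencil is defined along a given subscheme of length two, and separates it. By noetherian induction there are general pencils $f_1,\dots,f_m$ that embed the blow-up $W'$ of their base points into $(\mathbb P^1)^m$. We choose them over $\overline{\mathbb Q}$ and extend them over $S$, obtaining a family $\mathcal W'\subset(\mathbb P^1)^m\times S$.

The normal sheaves of $W'\subset(\mathbb P^1)^m$ and of $B\subset W'$ are torsion free on $W'$ and $B$ respectively. Choose general points $y_1,\dots,y_l$, some on $W'$ and some on each component of $B$. Take so many that no non-zero section of the first sheaf vanishes at all of them, and no non-zero section of the second vanishes at all those on $B$. Induction on the length of $A$ then gives:

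$(*)$ Two deformations of $(W',B)$ inside $(\mathbb P^1)^m_A$ are equal if they contain the same deformations of the points $y_k$, those chosen on $B$ lying on the deformed curves.

For each $j$ we mark the fibres of $f_j$ over $0,1,\infty$ and the fibres through the $y_k$. They are distinct and smooth, and they miss $\Sigma$ and the base points of the other pencils. Outside $\Sigma$, their union with $B$ has ordinary multiple points at the $y_k$ and otherwise only nodes. Indeed, these are open conditions on the irreducible space of pencils and points. If we fix the points first, they hold for general pencils by Bertini's theorem.

Let $Z'$ be the fibre product over $Z$ of copies of $\mathcal W'_Z$ and $\mathcal B_Z$, one for each $y_k$. It is smooth over $Z$ at the point $o'=(o,y_1,\dots,y_l)$. Apply Lemma 2.7 to $Z'$ and the functions $h_{jk}=f_j(y_k)$. We obtain a smooth morphism $(Z'',o'')\to(Z',o')$.

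*Step 2: translation into cross-ratios.* For each coordinate $x_\alpha$ of $Z''$, take a new general pencil and mark its fibres over $0,1,\infty,x_\alpha(o'')$. For each equation $x_\alpha x_\beta=x_\gamma$, take a new general pencil and mark its fibres over the five distinct values $0,1,\infty,x_\alpha(o''),x_\gamma(o'')$. Each new marked fibre is a general member of $|H_0|$, so fibres of different pencils create only new nodes.

The functions $x$, $1-x$ and $x'/x$ are cross-ratios of four of the points $0,1,\infty,x,x'$. Hence $Z''$ is cut out, in the space of all marked values, by equations of the form
$$\text{a cross-ratio of four marked values of }f\ =\ \text{a cross-ratio of four marked values of }f',\tag{3.3}$$
where $f$ and $f'$ are different pencils.

Let $\widetilde W$ be the blow-up of $W$ at the base points of all the pencils. Consider a deformation of $\widetilde W$ and of the marked fibres. The deformed fibres over $0$ and $\infty$ are disjoint and linearly equivalent, so they define a deformation of the pencil. We normalise it using the fibre over $1$. Every other deformed marked curve is again a fibre, since its regular functions are constant. Thus the marked values are well-defined elements of $A$.

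*Step 3: one curve for each equation.* Fix an equation (3.3), and put $\psi=(f,f')\colon\widetilde W\to\mathbb P^1\times\mathbb P^1$.

Containing a given curve imposes at least three conditions on $|H_0|$. So no member of a general pencil contains a component of a member of another given pencil. Hence $\psi$ is finite on the blow-up of the base points of $f$ and $f'$. We can therefore choose $\delta\ge3$ with
$$H^1\big(\widetilde W,\psi^*\mathcal O(\delta-2,\delta-2)\big)=0.$$

Change coordinates on the two factors so that the quadruples in (3.3) become $(x_1,x_2,0,\infty)$ and $(x_1',x_2',0,\infty)$. The equation then reads $x_1/x_2=x_1'/x_2'$. Mark $\delta-1$ further general fibres $x=\xi_i$ of $f$, and as many fibres $x'=\xi'_i$ of $f'$.

Let $\Theta'$ be the square formed by the lines $x=0,\infty$ and $x'=0,\infty$. Let $T'\subset\Theta'$ consist of the four points
$$(x_1,0),\quad(x_2,\infty),\quad(0,x_1'),\quad(\infty,x_2')$$
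and of all points with $x=\xi_i$ or $x'=\xi_i'$. Over any $A$, the class of $\mathcal O_{\Theta'}(\delta,\delta)(-T')$ in $\operatorname{Pic}^0(\Theta'_A)=A^*$ is
$$\lambda=\big(x_1x_2'/x_2x_1'\big)^{\pm1}.$$
If $\lambda=1$, the four displayed points are cut out by a form $F_1$ of bidegree $(1,1)$. Then $T'$ is cut out by $F=F_1\prod(x-\xi_i)(x'-\xi_i')$.

Put $\Theta=\psi^{-1}(\Theta')$, with equation $\vartheta$, and $T=\psi^{-1}(T')$. The curve $\Theta$ is reduced and connected, and it is finite and flat over $\Theta'$. Each point of $T$ is a transversal intersection of two marked fibres.

Let $C$ be a general member of the linear system spanned by
$$\psi^*F\quad\text{and}\quad\vartheta\cdot H^0\big(\psi^*\mathcal O(\delta-2,\delta-2)\big).$$
The base locus of this system is $T$, and the tangent directions at $T$ vary. We choose these curves one after the other, after all fibres have been marked. Then $C$ is smooth, misses $\Sigma$, and is transversal to all earlier curves. It passes through no singular point of their union outside $T$.

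We claim that, in a deformation of $\widetilde W$ and the marked fibres, $C$ deforms through $T_A$ only if (3.3) holds. We also claim that such a deformation of $C$ lifts to any extension over which (3.3) still holds.

Suppose that $C_A$ exists. Its class is $\psi_A^*\mathcal O(\delta,\delta)$, and it cuts out $T_A$ on $\Theta_A$. So $\lambda$ pulls back to the trivial line bundle on $\Theta_A$. Taking norms shows that $\lambda$ is a root of unity. Since $\lambda\equiv1\pmod{\mathfrak m_A}$, we get $\lambda=1$.

The equation of $C_A$ and $\psi_A^*F$ now have the same divisor on $\Theta_A$. After rescaling, the equation is therefore $\psi_A^*F+\vartheta c$, with $c$ a section of $\psi_A^*\mathcal O(\delta-2,\delta-2)$. The section $c$ always lifts, and $F$ lifts whenever (3.3) does. This proves the claim.

*Step 4: conclusion.* Consider the union of $B$, the marked fibres and the curves $C$. Let $W_1$ be the blow-up of $\widetilde W$ at the singular points of this union outside $\Sigma$, and let $B_1$ be its strict transform. Then (1) holds.

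A deformation of $(W_1,B_1)$ is a deformation of $\widetilde W$ and of all these curves, such that the curves through each centre still have a common section. This is a condition only at the $y_k$ and at the sets $T$.

By Step 3 the marked values satisfy all the equations (3.3), so they define a point $\zeta\in Z''(A)$. The deformed pencils $f_1,\dots,f_m$ embed $W'_A$ in $(\mathbb P^1)^m_A$, and the deformed points $y_k$ have coordinates $h_{jk}(\zeta)$. The pull-back of $(\mathcal W',\mathcal B)$ along $\zeta$ contains the same points. By $(*)$ the two deformations are equal, which gives (3).

Finally, let $\zeta'\in Z''(A')$ lift $\zeta$. Pulling back along $\zeta'$ lifts $W$, $B$, the pencils $f_j$ and the points $y_k$. The other pencils lift because $H^1(H_0)=0$. We lift their marked values as prescribed by $\zeta'$, and the values $\xi_i,\xi'_i$ arbitrarily. The curves $C$ then lift by Step 3. So the map to $Z''$ is formally smooth, and (2) follows. ∎

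### 3.3. Contracting the marked curves

Choose a Weil divisor $N$ on $W_1$ such that $N+L_0$ is Cartier. We take $N$ sufficiently ample, by adding a large multiple of an ample Cartier divisor to a fixed ample choice. Then $M=2N+B_1$ is Cartier and very ample.

Let $Q$ be the intersection of $B_1$ with a general member of $|M|$. It is reduced, misses $\Sigma$, and meets every component of $B_1$. Let $W_2$ be the blow-up of $Q$, with exceptional divisor $E$, and put
$$B_2=B_1-E,\qquad R=M-E=2N+B_2.$$

**Lemma 3.4.**

1. *$|R|$ is base point free, $R$ is trivial on $B_2$, and $R$ is positive on every curve not contained in $B_2$.*
2. *$K_{W_2}+jR-N$ is ample for $j\ge2$.*
3. *$H^1(\mathcal O_{W_2}(jR-B_2))=0$ for $j\ge1$.*
4. *$H^1(\Omega_{W_2}[K_{W_2}+jR-N])=0$ for $j\ge2$.*
5. *Let $\operatorname{Def}_R$ be the functor of deformations of $(W_2,B_2)$ in which $R$ stays trivial on $B_2$. Then $\operatorname{Def}_R\to\operatorname{Def}(W_1,B_1)$ is formally smooth.*

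*Proof.* (1) The strict transform of the chosen member of $|M|$ misses $B_2\cup\Sigma$. The system $B_2+|2N|$ has no base points outside this set. Positivity follows from $R=2N+B_2$.

(2) We have $K_{W_2}+2R-N=(K_{W_1}+N+B_1)+R$. The first summand is ample on $W_1$. The second is base point free and positive on each component of $E$.

(3) Apply Remark 2.6 on $W_1$, with $D_1=B_1$, $D_2=M$ and $i=j-1$. The middle terms are $\mathcal O(2(\alpha+1)N)$ with $\alpha\ge0$, and the left terms are $\mathcal O(2\alpha N-B_1)$ with $\alpha\ge1$. For $N$ sufficiently ample, Fujita's vanishing theorem [Laz, Thm. 1.4.35] kills the higher cohomology of all these sheaves at once.

(4) Use Remark 2.5 and argue in the same way. Now the middle terms are $\Omega_{W_1}[K_{W_1}+(2\alpha+1)N+B_1]$, and the left terms are $\Omega_{W_1}[K_{W_1}+(2\alpha-1)N]$.

(5) A point of $\operatorname{Def}_R$ over a given deformation of $(W_1,B_1)$ is a deformation of $Q$ that is the divisor of a section of $M|_{B_1}$. Such sections lift, because $H^1(M|_{B_1})=0$. ∎

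Let
$$\rho\colon W_2\to\overline W=\operatorname{Proj}\bigoplus_jH^0(jR)$$
be the contraction of $B_2$. By Lemma 3.4(3) and the restriction sequence to $B_2$, all sections of $jR$ lift to any deformation in $\operatorname{Def}_R$. Such a deformation therefore induces a flat deformation of $\overline W$, compatibly with base change.

Fix a large odd integer $\nu$ such that $H=\nu R$ is very ample on $\overline W$, $H^2(\mathcal O_{\overline W}(j))=0$ for $j>0$, and
$$H^1(\mathcal O_{\overline W}(j))=0\quad\text{for all }j\in\mathbb Z.\tag{3.5}$$
For $j>0$ this is Serre vanishing, and for $j<0$ it is the lemma of Enriques–Severi–Zariski. For $j=0$ it follows from $H^1(\mathcal O_{W_2})=0$.

Put
$$\Xi=K_{W_2}+\tfrac{\nu+1}2R-N,\qquad\mathcal F=\rho_*\Omega_{W_2}[\Xi].$$
The divisor $\Xi$ is ample. Lemma 3.4(4) for large $j$ gives $R^1\rho_*\Omega_{W_2}[\Xi]=0$.

### 3.4. The double covers

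**Example 3.6.** Fix $k\ge2$ and put $h=2k-1$. The construction depends on integers $n_4,n_6\ge0$ and $e,g>0$, with $g$ odd. Put $m=e+g$, and let $u$ be the least positive integer with $u^2\ge n_4+n_6$. We assume
$$e\ge c_0,\qquad g\ge c_0u,\tag{3.7}$$
where $c_0$ is a large constant depending only on $k$ and the data of §3.3.

Take a finite linear projection $\overline W\to\mathbb P^2$. Choose $n_4+n_6$ points outside $\rho(B_2\cup\Sigma)$ at which it is étale, lying over distinct points of a $u\times u$ grid in $\mathbb A^2$. Let $\Lambda$ be the scheme defined by the fourth power of the maximal ideal at $n_4$ of them, and by the sixth power at the others.

Polynomials of degree less than $6u$ in each variable interpolate all 5-jets on the grid. Together with Castelnuovo–Mumford regularity, this gives for every subscheme $\Lambda'\subset\Lambda$ and every $j\ge12u$:
$$H^0(\mathcal O(j))\to H^0(\mathcal O_{\Lambda'})\text{ is onto, and }\mathcal I_{\Lambda'}(j)\text{ is globally generated.}\tag{3.8}$$

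Take general sections $b\in H^0(\mathcal O(e))$ and $q\in H^0(\mathcal O(m))$, and let $Q'=\{b=q=0\}$. Let $W_3$ be the blow-up of $W_2$ at $Q'$ and at the two sets of points of $\Lambda$, with exceptional divisors $E'$, $E_4$, $E_6$. From now on $C$ denotes the strict transform of $\{b=0\}$.

Consider the linear system
$$|h(mH-E')-4E_4-6E_6|.$$
It contains the sections $b^hc$ with $c\in H^0(\mathcal I_\Lambda(hg))$. By (3.8), these have no common zero outside $C$, and they embed the open set
$$U=W_3\setminus(\Sigma\cup B_2\cup C\cup E'\cup E_4\cup E_6).$$
The system also contains $q^{h-1}(q+bc)$, where $c\in H^0(\mathcal O(g))$ restricts to $-q/b$ on $\Lambda$. This section has no zero on $C$.

So the system is base point free, and it is trivial on $B_2$ and $C$. A general member $D$ is smooth, irreducible and disjoint from $\Sigma\cup B_2\cup C$. Put
$$\Delta=B_2+C+D.$$

Since $g$ is odd, we can write $(e+hm)\nu=2j-1$. Then $\Delta\sim2L$ for
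$$L=jR-N-kE'-2E_4-3E_6.$$
Let $\pi\colon X\to W_3$ be the corresponding double cover. Near $\Sigma$ we have $L\sim L_0$. So $X$ has the prescribed singularities over $\Sigma$ and is smooth elsewhere.

We have $K_X=\pi^*(K_{W_3}+L)$. With $\gamma=(g-1)/2$,
$$K_{W_3}+L=\Xi+(k-1)(mH-E')+\big((e+\gamma)H-E_4-2E_6\big).\tag{3.9}$$
The last two summands are base point free, and their sum is positive on each exceptional curve of $W_3\to W_2$. So $K_X$ is ample and $X$ is stable.

**Proposition 3.10.** *The surface $X$ satisfies assertion (2) of Theorem 1.1, and the covering involution acts trivially on $\operatorname{Def}^{QG}(X)$.*

*Proof.* We first check the hypothesis of Proposition 2.4. Put $\ell=(k-1)m+e+\gamma$. By (3.9) and Remark 2.5, it suffices to show
$$H^1\big(\overline W,\ \mathcal I_{\Lambda'}\,\mathcal I_{Q'}^{k-1}\mathcal F(\ell)\big)=0$$
for subschemes $\Lambda'\subset\Lambda$.

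Remark 2.6 resolves $\mathcal I_{Q'}^{k-1}\mathcal F(\ell)$ by the sheaves $\mathcal F(e+\gamma+\alpha g)$ with $\alpha\ge0$, and $\mathcal F(\gamma+(\alpha-1)g)$ with $\alpha\ge1$. So its first cohomology vanishes by Serre's theorem and (3.7).

Choose $j_0$ such that $\mathcal F(j_0)$ is globally generated. By (3.8), the sections in
$$b^{k-1}\cdot H^0(\mathcal F(j_0))\cdot H^0\big(\mathcal O(\ell-(k-1)e-j_0)\big)$$
surject onto $\mathcal F\otimes\mathcal O_{\Lambda'}$. This gives the required vanishing.

By Proposition 3.2(3), every deformation of $(W_3,\Delta)$ is locally standard. Hence
$$\operatorname{Def}^{QG}(X)\cong\operatorname{Def}(W_3,\Delta).$$

In such a deformation $C_A$ misses $B_{2,A}$, so $R|_{B_{2,A}}$ is torsion. The kernel of $\operatorname{Pic}(B_{2,A})\to\operatorname{Pic}(B_2)$ is a complex vector space, so $R|_{B_{2,A}}$ is trivial. We obtain morphisms
$$\operatorname{Def}(W_3,\Delta)\to\operatorname{Def}_R\to\operatorname{Def}(W_1,B_1)\to\widehat Z_o.$$
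The last two are formally smooth. It remains to prove this for the first.

Let $b_A$ and $\sigma_A$ be the equations on $\overline W_A$ of the images of $C_A$ and $D_A$. The restriction of $\sigma_A$ to $C_A$ has divisor $hQ'_A$. After rescaling, it has a unique $h$-th root in $H^0(\mathcal O_{C_A}(m))$ that reduces to $q$. By (3.5) this root extends to a section $q_A$ on $\overline W_A$, and $\mathcal I_{Q'_A}=(b_A,q_A)$.

Since $\sigma_A\in\mathcal I_{Q'_A}^h$, we have $\sigma_A-q_A^h=b_A\sigma_1$ with $\sigma_1\in\mathcal I_{Q'_A}^{h-1}$. The restriction of $\sigma_1$ to $C_A$ is $c_1q_A^{h-1}$, and $c_1$ extends to $\overline W_A$ by (3.5). Continuing in this way we find
$$\sigma_A=q_A^h+\sum_{i=1}^hc_i\,q_A^{h-i}b_A^i,\qquad c_i\in H^0\big(\mathcal O_{\overline W_A}(ig)\big).$$

Now let $A'\to A$ be a small extension with kernel $I$, and suppose we are given a lift in $\operatorname{Def}_R$. Lift $b_A$, $q_A$, the $c_i$ and the points of $\Lambda$ arbitrarily. The resulting section $\sigma_{A'}$ has multiplicity $h$ along $Q'_{A'}$, and its restriction to $\Lambda_{A'}$ lies in $I\otimes\mathcal O_\Lambda$. By (3.8) we can cancel this restriction by changing the lift of $c_h$. This gives the required lift of $(W_3,\Delta)$.

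The statement about the singular points follows from Propositions 2.4 and 3.2(3). ∎

**Proposition 3.11.** *For general $D$, the smooth locus of $X$ is simply connected, and $\operatorname{Aut}(X)$ is generated by the covering involution.*

*Proof.* Let $V$ be the total space of $L|_U$, with tautological section $y$, and let $\beta$ be an equation of $B_2+C$. The sections $y^2$ and $\beta\sigma$, for $\sigma\in H^0(\mathcal O(D))$, define a quasi-finite morphism from the smooth threefold $V$ to a projective space. The preimage of a general hyperplane is $\pi^{-1}(U)$.

For a quasi-finite morphism from a smooth connected threefold, the preimage of a general hyperplane has the same fundamental group [GM, Part II, §1.2]. So $\pi$ induces an isomorphism $\pi_1(\pi^{-1}U)\cong\pi_1(U)$.

The cover is generically unramified over $E'$, $E_4$ and $E_6$. It follows that the fundamental group of the smooth locus of $X$ is a quotient of
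$$\pi_1\big(W_3\setminus(\Sigma\cup B_2\cup C)\big).$$
In this group the meridian of $C$ is trivial, because a component of $E'$ meets $B_2+C$ transversally in a single point. After that, the components of $E$ kill the meridians of the components of $B_2$ in the same way. What remains is $\pi_1(W_3\setminus\Sigma)=\pi_1(W\setminus\Sigma)=1$.

For the automorphisms, note that $H^0(K_X)=H^0(K_{W_3}+L)$. By (3.8) and (3.9), the sections divisible by $b^{k-1}$ already define a birational map on $W_3$. So every automorphism of $X$ descends to $(W_3,\Delta)$. By adjunction,
$$\deg K_C=e\,(eH^2+K_{W_2}H),$$
$$\deg K_D=hm\big((e+hg)H^2+K_{W_2}H\big)-12n_4-30n_6.$$
By (3.7), $D$ is the component of $\Delta$ of largest genus and $C$ the one of second largest genus. Both are therefore preserved.

The divisor $K_{W_3}+C=K_{W_2}+eH+E_4+E_6$ is big. So the smooth locus of $W_3\setminus C$ is of log general type, and $\operatorname{Aut}(W_3,C)$ is finite [Iit, Thm. 11.12]. This group does not depend on $D$. Since $|D|$ defines a birational map, no non-trivial element of the group preserves a general $D$. ∎

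## 4. The invariants: proof of Theorem 1.1 and Corollary 1.2

We keep the notation of Example 3.6. Put $\lambda=(e+hm)/2$, and define the homogeneous quadratic map
$$\Phi(e,g)=H^2\cdot\Big(2\big(\lambda^2-(k-1)^2em\big),\ \ \tfrac12\big(\lambda^2-k(k-1)em\big)\Big).$$

**Lemma 4.1.**

1. *We have*
$$(K_X^2,\chi(\mathcal O_X))=\Phi(e,g)+O(m)-n_4(2,1)-n_6(8,3),$$
*where the error term does not depend on $n_4$ and $n_6$.*
2. *$\Phi$ is a diffeomorphism from the open quadrant $\{e,g>0\}$ onto the sector $\{4\chi<K^2<(8-\frac4k)\chi\}$.*
3. *The parity of $K_X^2$ does not depend on $e,g,n_4,n_6$. It changes when a point of type $n=d=1$ is added to the $p_i$.*

*Proof.* (1) This follows from the double cover formulae
$$K_X^2=2(K_{W_3}+L)^2,\qquad\chi(\mathcal O_X)=2+\tfrac12L(K_{W_3}+L)+c,$$
where the correction $c$ depends only on the local data at $\Sigma$.

(2) As $\theta=e/m$ runs through $(0,1)$, the function $\lambda^2/em=(\theta+h)^2/4\theta$ decreases from $\infty$ to $k^2$, with non-zero derivative. The ratio of the two coordinates of $\Phi$ is
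$$4+\frac{4(k-1)}{\lambda^2/em-k(k-1)}.$$
It therefore increases from $4$ to $8-4/k$, with non-zero derivative.

(3) Modulo $\mathbb Z$, the square of a Weil divisor is a sum of local terms that depend only on its classes at the singular points. A point with $n=d=1$ gives a node of $W_3$ at which $K_{W_3}+L$ is not Cartier. This node contributes $\frac12$ to $(K_{W_3}+L)^2$. ∎

*Proof of Theorem 1.1.* By Example 3.6 and Propositions 3.10 and 3.11, the surfaces $X$ satisfy (1) and (2). Their automorphism group acts trivially on $\operatorname{Def}^{QG}(X)$, which gives (3). It remains to realise the invariants.

Fix $k>4/\varepsilon$. Carry out §§3.1–3.3 twice, with and without the extra point. Given $(K^2,\chi)$ in the range of the theorem, use the version for which the parity in Lemma 4.1(3) is that of $K^2$.

For a constant $t>0$, consider the point
$$v=(K^2,\chi)+t\sqrt\chi\,\big((2,1)+(8,3)\big).$$
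When $\chi$ is large compared with $t$, this point lies in a fixed closed subsector of the image of $\Phi$. Both coordinates of $\Phi^{-1}(v)$ then lie between two positive multiples of $\sqrt\chi$, with constants independent of $t$. Round them to integers $e$ and $g$, with $g$ odd.

By Lemma 4.1(1), the surface with these parameters and with $n_4=n_6=0$ has invariants $v+O(\sqrt\chi)$, again with a constant independent of $t$. So if $t$ is fixed large enough, its invariants exceed $(K^2,\chi)$ by a vector
$$n_4(2,1)+n_6(8,3)$$
with positive real coefficients of size $O(\sqrt\chi)$.

The vectors $(2,1)$ and $(8,3)$ form a basis of $2\mathbb Z\times\mathbb Z$. By the choice of parity, $n_4$ and $n_6$ are therefore integers. Finally $u=O(\chi^{1/4})$, so (3.7) holds for large $\chi$. Example 3.6 with the parameters $e,g,n_4,n_6$ has invariants $(K^2,\chi)$. ∎

*Proof of Corollary 1.2.* In the base $S=\mathbb A^d$ of the standard family, the singularity $p$ occurs only over the origin. For a Wahl singularity we have $S=\mathbb A^1_t$, and the fibres with $t\ne0$ are smooth. Apply Theorem 1.1 to the following schemes $Z$. In the first case $\varphi$ is the inclusion, and in the others $\varphi=t$.

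| case | $Z$ |
|---|---|
| (1) | a general linear subspace of $S$ of dimension $c$ |
| (2) | $\{tF_1=\dots=tF_l=0\}\subset\mathbb A^N\times\mathbb A^1_t$, where the $F_i$ define the given subvariety of $\mathbb A^N$ |
| (3) | $\operatorname{Spec}\overline{\mathbb Q}[t]/(t^{l+1})$ |
| (4) | $l$ distinct lines through the origin of a plane, none equal to $\{t=0\}$ |

In each case the assertion follows from parts (2) and (3) of the theorem. ∎
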